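\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}

\numberwithin{equation}{section}

\begin{document}
\title[Universal Bishop-Phelps-Bollob\'as domain spaces]{A local uniform separation property and a new class of universal Bishop-Phelps-Bollob\'as domain spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aron, Choi, Kim, Lee and Mart\'in asked whether a Banach space $X$ must be uniformly convex if the pair $(X,Y)$ has the Bishop-Phelps-Bollob\'as property for every Banach space $Y$. We give a negative answer: every real or complex Banach space is isometric to a one-complemented subspace of such a space $X$, and the modulus of $X$ can be taken of power type. The proof uses a local form of Bachir's uniform separation property. We also give a real counterexample of dimension three, which is the smallest possible dimension. It follows that the Bishop-Phelps-Bollob\'as property does not pass to one-complemented subspaces of the domain, which answers a question of Choi, Dantas, Jung and Mart\'in. In the positive direction, we characterize these spaces $X$ by a uniform separation condition on operators, and we deduce that their strongly exposed points are always dense in the unit sphere.
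\end{abstract}

\maketitle

{\bf 2020 Mathematics Subject Classification:} Primary 46B20, 46B04; Secondary 46B03, 47L05, 52A21.

\section{\bf Introduction}

Banach spaces are over $\K=\R$ or $\mathbb{C}$, unless the field is specified. We write $B_X$, $S_X$, $X^*$ and $\dens X$ for the closed unit ball, the unit sphere, the dual and the density character of a Banach space $X$. The space of bounded linear operators from $X$ into $Y$ is $\mathcal{L}(X,Y)$. Following Acosta, Aron, Garc\'ia and Maestre \cite{AAGM}, the pair $(X,Y)$ has the {\it Bishop-Phelps-Bollob\'as property} (in short, the $BPBp$) with the function $\eta(\cdot)>0$ if, whenever $\varepsilon\in(0,1)$, $T\in S_{\mathcal{L}(X,Y)}$ and $x\in S_X$ satisfy $\|Tx\|>1-\eta(\varepsilon)$, there are $S\in\mathcal{L}(X,Y)$ and $\bar x\in S_X$ such that
\[
\|S\|=\|S\bar x\|=1,\qquad \|\bar x-x\|<\varepsilon,\qquad \|S-T\|<\varepsilon
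\]
(see the survey \cite{DGMR}). Aron, Choi, Kim, Lee and Mart\'in \cite{ACKLM} call $X$ a {\it universal $BPB$ domain space} if $(X,Y)$ has the $BPBp$ for every Banach space $Y$. This is the quantitative form of the property $(A)$ of Lindenstrauss \cite{Li}.

Uniformly convex spaces are universal $BPB$ domain spaces (\cite{KL}, see also \cite{ABGM}), and several results point towards the converse. A real two-dimensional universal $BPB$ domain space is uniformly convex \cite{KL,ACKLM}. A space with a nontrivial $L$-summand is never a universal $BPB$ domain space \cite[Section 3]{ACKLM}. If one also requires that $\bar x=x$, then the universal domain spaces are uniformly convex \cite[Theorem 3.1]{DKKLM}. The following question was left open in \cite[Section 3]{ACKLM}:
\begin{center}
{\it Is every universal $BPB$ domain space uniformly convex?}
\end{center}

Our starting point is the work of Bachir \cite{Ba}. A bounded subset $C$ of $X$ has the {\it uniform separation property} ($USP$) if for each small $\varepsilon>0$ there is $\omega(\varepsilon)>0$ such that every $p\in C$ admits some $g\in B_{X^*}$ with
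\[
\forall z\in C:\quad \|z-p\|\geq\varepsilon\Longrightarrow \re g(p)-\omega(\varepsilon)\geq \re g(z).
\]
Lindenstrauss's uniformly strongly exposed points form such a set, but in the $USP$ the functional $g$ may depend on $\varepsilon$ and need not attain its maximum at $p$. Using rank-one perturbations built from these functionals, Bachir proves a Bishop-Phelps-Bollob\'as theorem, with arbitrary range, on closed symmetric sets $C$ with the $USP$ in real spaces \cite[Proposition 3.8]{Ba}. The initial point $x$ has to belong to $C$, so this does not decide the question. Indeed, the choice $C=S_X$ forces uniform convexity (Remark \ref{sphere}). It is not enough either that $C$ generates the ball, as $\ell_1^2$ shows \cite[Corollary 3.3]{ACKLM}.

We therefore allow $x$ to be replaced by a nearby separated point $p$. The loss caused by this replacement must be smaller than the gain produced by the rank-one perturbation.

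\begin{definition}\label{LUSP}
We say that $X$ has the {\it local uniform separation property} (in short, the $LUSP$) with a modulus $\eta(\cdot)>0$ if, whenever $\varepsilon\in(0,1)$, $x\in S_X$ and $f\in B_{X^*}$ satisfy $\re f(x)>1-\eta(\varepsilon)$, there are $p\in B_X$, $g\in B_{X^*}$ and $\omega>0$ such that

$(a)$ $\re g(p)-\omega\geq\re g(z)$ for all $z\in B_X$ with $\|z-x\|\geq\varepsilon$,

$(b)$ $\re f(p)>1-\varepsilon\omega$.
\end{definition}

Our main result, Theorem \ref{main}, states that every Banach space $W$ is one-complemented in a space with the $LUSP$, and that this space is a universal $BPB$ domain space. So the answer to the question is negative. Moreover, a universal $BPB$ domain space need not be reflexive, and it may fail the Radon-Nikod\'ym property or the approximation property.

The space is a renorming of $W\oplus\ell_2(\Gamma)$, in which a small Hilbertian component determines the $W$-component of the relevant points of the ball. Two classical ideas lie behind it. The first is to separate the points of a dense set by additional coordinates, as in Schachermayer's renormings with property $\alpha$ \cite{Sch}. The second is to place extreme points near every point of a convex set, as in Poulsen's simplex \cite{Po}.

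We complete this result in two directions. Theorem \ref{char} shows that a form of uniform separation is also necessary for being a universal $BPB$ domain space. In particular the strongly exposed points of the ball are dense in the sphere, which was obtained in \cite{KL,ACKLM} for superreflexive spaces. Theorem \ref{finite} gives a real counterexample in each dimension $N\geq3$, with a face of the largest possible dimension. We also answer the question of Choi, Dantas, Jung and Mart\'in \cite[Section 3]{CDJM} whether the $BPBp$ passes to one-complemented subspaces of the domain (Corollary \ref{compl}).

Section \ref{S2} fixes the terminology. Section \ref{S3} contains the main result and its proof. Section \ref{S4} deals with necessary conditions. Section \ref{S5} treats finite dimensional spaces and one-complemented subspaces.

\section{Notions and Definitions}\label{S2}

Since $\|Tz\|$ does not change when $z$ is multiplied by a scalar of modulus one, we use on $X$ the pseudometric
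\[
d(z,x):=\min_{|\lambda|=1}\|z-\lambda x\|.
\]

\begin{definition}
Let $S\in\mathcal{L}(X,Y)$, $x\in S_X$ and $\varepsilon,\omega>0$.

$(i)$ We say that $S$ is {\it $(\varepsilon,\omega)$-localized at $x$} if
\[
\forall z\in B_X:\quad d(z,x)\geq\varepsilon\Longrightarrow\|S\|-\omega\geq\|Sz\|.
\]
It is {\it $\varepsilon$-localized at $x$} if this holds for some $\omega>0$.

$(ii)$ We say that $S$ {\it attains its norm strongly at $x$} if $\|Sx\|=\|S\|$ and $d(z_n,x)\to0$ for every sequence $(z_n)\subset B_X$ with $\|Sz_n\|\to\|S\|$.
\end{definition}

The operators in $(ii)$ are the absolutely strongly exposing operators of Bourgain \cite{Bo}.

\begin{example}\label{uc}
A uniformly convex space has the $LUSP$. Take $p=x$ and $g\in S_{X^*}$ with $g(x)=1$. Then $(a)$ holds with $\omega=2\delta(\varepsilon)$, where $\delta$ is the modulus of convexity, and we can take $\eta(\varepsilon)=2\varepsilon\delta(\varepsilon)$.
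\end{example}

\begin{remark}\label{sphere}
If $S_X$ has the $USP$, then $X$ is uniformly convex.
\end{remark}

\begin{proof}
Let $\varepsilon$ be small, let $x,y\in S_X$ with $\|x-y\|\geq4\varepsilon$, and set $m=(x+y)/2$. Suppose that $\|m\|>1-\varepsilon$. Then $p=m/\|m\|$ is at distance at least $\varepsilon$ from $x$ and from $y$. The functional $g$ associated with $p$ gives $\omega(\varepsilon)\leq\re g(p-m)\leq1-\|m\|$. So in all cases $\|m\|\leq1-\min(\varepsilon,\omega(\varepsilon))$.
\end{proof}

The following result will be needed in Section \ref{S4}.

\begin{theorem}[{\cite[Corollary 2.2]{ACKLM}}]\label{universal}
If $X$ is a universal $BPB$ domain space, then there is a function $\eta_X:(0,1)\to(0,\infty)$ such that $(X,Y)$ has the $BPBp$ with the function $\eta_X$ for every Banach space $Y$.
\end{theorem}

\section{Main result}\label{S3}

\begin{theorem}\label{main}
Let $W\neq\{0\}$ be a real or complex Banach space and let $\Gamma$ be a set of cardinality $\dens W$. There is an equivalent norm on $X=W\oplus\ell_2(\Gamma)$ with the following properties.

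$(1)$ $\|(w,0)\|=\|w\|\leq\|(w,v)\|$ for all $(w,v)\in X$. Thus $W$ is isometric to a one-complemented subspace of $X$.

$(2)$ $X$ is not strictly convex.

$(3)$ $X$ has the $LUSP$ with the modulus $(\varepsilon/25)^{48}$.

$(4)$ $X$ is a universal $BPB$ domain space. More precisely, let $Y$ be a Banach space and let $\mathcal{Z}$ be a closed subspace of $\mathcal{L}(X,Y)$ which contains the rank-one operators. If $\varepsilon\in(0,1)$, $T\in S_{\mathcal{Z}}$ and $x\in S_X$ satisfy
\[
\|Tx\|>1-(\varepsilon/100)^{48},
\]
then some $S\in S_{\mathcal{Z}}$ attains its norm strongly at a point $\bar x\in S_X$, with $\|\bar x-x\|<\varepsilon$ and $\|S-T\|<\varepsilon$.
\end{theorem}

We have not tried to optimize the exponent. Before proving the theorem, we show in Proposition \ref{BPB} that $(3)$ implies $(4)$, and we study the norm in Lemmas \ref{norm}, \ref{sep} and \ref{approx}. The first lemma is an iteration of the kind introduced in \cite{Li}.

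\begin{lemma}\label{iter}
Let $\mathcal{Z}$ be a closed subspace of $\mathcal{L}(X,Y)$ and let $\eta:(0,1)\to(0,\infty)$. Suppose that, whenever $\varepsilon\in(0,1)$, $T\in S_{\mathcal{Z}}$, $x\in S_X$ and $\|Tx\|>1-\eta(\varepsilon)$, there is $T'\in S_{\mathcal{Z}}$ which is $\varepsilon$-localized at $x$ and satisfies $\|T'-T\|\leq\varepsilon$.

Then, whenever $\varepsilon\in(0,1)$, $T\in S_{\mathcal{Z}}$, $x\in S_X$ and $\|Tx\|>1-\eta(\varepsilon/2)$, some $S\in S_{\mathcal{Z}}$ attains its norm strongly at a point $\bar x\in S_X$, with $\|\bar x-x\|<\varepsilon$ and $\|S-T\|<\varepsilon$.
\end{lemma}

\begin{proof}
Set $T_0=T$, $x_0=x$ and $\varepsilon_0=\varepsilon/2$. Suppose that $T_k\in S_{\mathcal{Z}}$, $x_k\in S_X$ and $\varepsilon_k\in(0,1)$ satisfy $\|T_kx_k\|>1-\eta(\varepsilon_k)$. The hypothesis gives $T_{k+1}\in S_{\mathcal{Z}}$ and $\omega_k>0$ such that $T_{k+1}$ is $(\varepsilon_k,\omega_k)$-localized at $x_k$ and $\|T_{k+1}-T_k\|\leq\varepsilon_k$. Set $\varepsilon_{k+1}=\frac14\min(\varepsilon_k,\omega_k)$ and choose $x_{k+1}\in S_X$ with
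\[
\|T_{k+1}x_{k+1}\|>1-\min(\eta(\varepsilon_{k+1}),\varepsilon_{k+1}).
\]
Since $\varepsilon_{k+1}<\omega_k$, we have $d(x_{k+1},x_k)<\varepsilon_k$. After multiplying $x_{k+1}$ by a scalar of modulus one, we may assume that $\|x_{k+1}-x_k\|<\varepsilon_k$.

The sequences $(T_k)$ and $(x_k)$ converge to some $S\in S_{\mathcal{Z}}$ and $\bar x\in S_X$, and
\[
\|S\bar x\|=1,\qquad\|S-T_k\|\leq\tfrac43\varepsilon_k,\qquad\|\bar x-x_k\|\leq\tfrac43\varepsilon_k.
\]
For $k=0$ these bounds are smaller than $\varepsilon$. If $z\in B_X$ and $d(z,\bar x)\geq3\varepsilon_k$, then $d(z,x_k)\geq\varepsilon_k$, and therefore
\[
\|Sz\|\leq\|T_{k+1}z\|+\tfrac43\varepsilon_{k+1}\leq1-\tfrac23\omega_k.
\]
As $\varepsilon_k\to0$, the operator $S$ attains its norm strongly at $\bar x$.
\end{proof}

The next proposition adapts the rank-one perturbation of \cite{Li,Ba} to Definition \ref{LUSP}.

\begin{proposition}\label{BPB}
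Suppose that $X$ has the $LUSP$ with a modulus $\eta(\cdot)$. Then assertion $(4)$ of Theorem \ref{main} holds for $X$, with $\eta(\varepsilon/4)$ in place of $(\varepsilon/100)^{48}$.
\end{proposition}

\begin{proof}
Let $T\in S_{\mathcal{Z}}$ and $x\in S_X$ with $\|Tx\|>1-\eta(\varepsilon)$. Choose $y^*\in S_{Y^*}$ with $y^*(Tx)=\|Tx\|$, and let $p,g,\omega$ be given by Definition \ref{LUSP} for $f=y^*\circ T$. Taking $z=0$ in $(a)$ gives $\omega\leq1$, so $\|Tp\|\geq\re f(p)>0$ by $(b)$. Define
\[
R:=T+\varepsilon\,g(\cdot)\frac{Tp}{\|Tp\|}\in\mathcal{Z},\qquad\beta:=\re g(p)-\omega.
\]
By $(b)$,
\[
\|R\|\geq\|Rp\|\geq\re f(p)+\varepsilon\re g(p)>1+\varepsilon\beta.
\]
If $z\in B_X$ and $d(z,x)\geq\varepsilon$, then $(a)$ applies to $\lambda z$ whenever $|\lambda|=1$. Hence $|g(z)|\leq\beta$ and $\|Rz\|\leq1+\varepsilon\beta$. So $T'=R/\|R\|$ is $\varepsilon$-localized at $x$, and $\|T'-T\|\leq2\|R-T\|\leq2\varepsilon$. Thus Lemma \ref{iter} applies with the function $\varepsilon\mapsto\eta(\varepsilon/2)$.
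\end{proof}

\paragraph{\bf Construction of the norm.} Let $D$ be a dense subset of $B_W$ of cardinality $\dens W$ which contains a unit vector. We may assume that $\Gamma=D\times\N\times\N$. For $\gamma=(w,n,j)\in\Gamma$ we set $w_\gamma:=w$, and we call $n\geq1$ the {\it level} of $\gamma$. Let $H=\ell_2(\Gamma)$, with norm $\|\cdot\|_2$, canonical basis $(e_\gamma)$, and inner product linear in the first variable. Set
\[
a_1=\tfrac1{10},\qquad a_{n+1}=a_n^4,
\]
and let $A:H\to H$ be the diagonal operator which multiplies the coordinates of level $n$ by $a_n$. We define
\[
F:H\to W,\qquad F(h):=\sum_{\gamma\in\Gamma}|h_\gamma|h_\gamma\,w_\gamma.
\]
This is the Mazur map from $\ell_2(\Gamma)$ to $\ell_1(\Gamma)$, followed by a quotient map onto $W$. From $\big||s|s-|t|t\big|\leq(|s|+|t|)|s-t|$ and the Cauchy-Schwarz inequality we get
\begin{equation}\label{F}
\|F(h)\|\leq\|h\|_2^2,\qquad\|F(h)-F(k)\|\leq2\|h-k\|_2\qquad(h,k\in B_H).
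\end{equation}
Consider the following subsets of $X=W\times H$:
\begin{align*}
Q&:=\{(w,h):\ \|w-F(h)\|+\|h\|_2^2\leq1\},\\
C&:=\{(w,Ah):\ (w,h)\in Q\},\\
K&:=\{\alpha c+(0,v):\ c\in C,\ \alpha\geq0,\ v\in H,\ \alpha^2+\|v\|_2^2\leq1\}.
\end{align*}

\begin{lemma}\label{norm}
The sets $Q$, $C$ and $K$ are convex and balanced, and
\begin{equation}\label{equiv}
B_{W\oplus_2H}\subset K\subset\tfrac{11}{10}B_{W\oplus_2H}.
\end{equation}
The Minkowski functional $\|\cdot\|$ of $K$ is an equivalent norm on $X$. It satisfies assertions $(1)$ and $(2)$ of Theorem \ref{main}, and
\begin{equation}\label{upper}
\|\alpha c+(0,v)\|\leq(\alpha^2+\|v\|_2^2)^{1/2}\qquad(\alpha\in\R,\ c\in C,\ v\in H).
\end{equation}
\end{lemma}

\begin{proof}
We first check that, for $|\lambda|\leq1$, the function $q_\lambda(t)=|t|^2-\re(\lambda|t|t)$ is convex on $\mathbb{C}$, and hence on $\R$. It depends affinely on $\lambda$, so we may assume that $|\lambda|=1$, and then that $\lambda=1$ by a rotation. In polar coordinates $q_1=r^2(1-\cos\theta)$. Away from the origin, its Hessian in the orthonormal polar frame is
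\[
\begin{pmatrix}2(1-\cos\theta)&\sin\theta\\ \sin\theta&2-\cos\theta\end{pmatrix}.
\]
The trace is positive and the determinant is $3(1-\cos\theta)^2\geq0$. So $q_1$ is convex on every line which misses the origin, and by continuity on every line.

Now
\[
\|w-F(h)\|+\|h\|_2^2=\sup_{\varphi\in B_{W^*}}\Big(\re\varphi(w)+\sum_{\gamma\in\Gamma}q_{\varphi(w_\gamma)}(h_\gamma)\Big)
\]
is a convex function of $(w,h)$, so $Q$ is convex. It is balanced because $F(\lambda h)=\lambda F(h)$ when $|\lambda|=1$. The same then holds for $C$. It also holds for $K$, since $\alpha C+\alpha'C=(\alpha+\alpha')C$ for $\alpha,\alpha'\geq0$.

By \eqref{F} we have $B_W\times\{0\}\subset C\subset B_W\times\frac1{10}B_H$. This gives \eqref{equiv} and $K\subset B_W\times H$, and hence $(1)$. Inequality \eqref{upper} follows from the definition of $K$ and from $C=-C$. Finally, choose $\gamma$ with $\|w_\gamma\|=1$. The distinct points $(w_\gamma,0)$ and $(w_\gamma,Ae_\gamma)$ belong to $C$, and by $(1)$ the segment between them lies in $S_X$. This proves $(2)$.
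\end{proof}

For the rest of this section $X$ carries this norm, so that $B_X=\overline K$. For $u\in S_H$ we set
\[
c_u:=(F(u),Au)\in C.
\]
Let $H_n$ be the subspace of vectors of $H$ supported on the levels $1,\dots,n$. The operator $A$ is invertible on $H_n$, so the next lemma shows that each set $\{c_u:u\in S_{H_n}\}$ has the $USP$.

\begin{lemma}\label{sep}
Let $u\in S_H$, $(w,h)\in Q$ and $\sigma=1-\re\langle h,u\rangle$. Then
\[
\|(w,Ah)-c_u\|\leq8\sqrt\sigma.
\]
\end{lemma}

\begin{proof}
We have $0\leq\sigma\leq2$, $\|h-u\|_2^2\leq2\sigma$ and
\[
\|w-F(h)\|\leq1-\|h\|_2^2\leq2(1-\|h\|_2)\leq2\sigma.
\]
By \eqref{equiv} and \eqref{F},
\[
\|(w,Ah)-c_u\|\leq\|w-F(u)\|+\|h-u\|_2\leq2\sigma+3\sqrt{2\sigma}\leq5\sqrt{2\sigma}\leq8\sqrt\sigma.\qedhere
\]
\end{proof}

The following lemma is the key point. Any point of $C$ can be moved into the $n$-th of these sets by a displacement of order $a_n$, while a given functional loses only an amount of order $a_{n+1}$.

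\begin{lemma}\label{approx}
Let $c\in C$, $f\in B_{X^*}$ and $n\geq1$. There is $u\in S_{H_n}$ such that
\[
\|c_u-c\|\leq2a_n\qquad\text{and}\qquad\re f(c_u)\geq\re f(c)-2a_{n+1}.
\]
\end{lemma}

\begin{proof}
Write $c=(w,Ah)$ with $(w,h)\in Q$. Let $k$ be the orthogonal projection of $h$ onto $H_n$ and let $s=(1-\|k\|_2^2)^{1/2}$. Then $\|(w,Ak)-c\|\leq a_{n+1}$. Since $F(h)=F(k)+F(h-k)$,
\[
\|w-F(k)\|\leq1-\|h\|_2^2+\|h-k\|_2^2=s^2.
\]
So $w=F(k)+s^2w'$ for some $w'\in B_W$. Choose distinct indices $\gamma_j$ of level $n$ with $w_{\gamma_j}\to w'$. Let $u_j$ be obtained from $k$ by replacing the coordinate $k_{\gamma_j}$ with $(s^2+|k_{\gamma_j}|^2)^{1/2}$. Then $u_j\in S_{H_n}$. As $k_{\gamma_j}\to0$, we have $F(u_j)\to w$ and $\|u_j-k-se_{\gamma_j}\|_2\to0$. Therefore
\[
\|c_{u_j}-(w,Ak)-a_ns\,(0,e_{\gamma_j})\|\to0.
\]
The sequence $(0,e_{\gamma_j})$ lies in $B_X$ and is weakly null. It follows that
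\[
\limsup_j\|c_{u_j}-c\|\leq a_n+a_{n+1}<2a_n,\qquad\lim_j\re f(c_{u_j})\geq\re f(c)-a_{n+1}.
\]
We take $u=u_j$ with $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{norm} and Proposition \ref{BPB}, only $(3)$ remains to be proved. Let $\varepsilon\in(0,1)$, let $n$ be the first integer with $a_n\leq(\varepsilon/25)^3$, and write $a=a_n$. Then $n\geq2$ and
\[
a_{n+1}=a^4=a_{n-1}^{16}>(\varepsilon/25)^{48}.
\]
So it suffices to find $p,g,\omega$ for $x\in S_X$ and $f\in B_{X^*}$ with $\re f(x)>1-a^4$.

\smallskip
{\it The choice of $p$ and $g$.} Choose $x_0=\alpha c+(0,v)$, written as in the definition of $K$, with $\|x_0-x\|\leq a$ and $\re f(x_0)>1-a^4$. Let $u\in S_{H_n}$ be given by Lemma \ref{approx} for $c$ and $f$, and set $p:=\alpha c_u+(0,v)\in K$. Then
\begin{equation}\label{p}
\|p-x\|\leq3a,\qquad\re f(p)>1-3a^4.
\end{equation}
Let $\zeta\in H_n$ be the vector with $A\zeta=au$. Since $a_j\geq a$ for $j\leq n$, we have $\|\zeta\|_2\leq1$. The functional $\ell(w,k):=\langle k,\zeta\rangle$ has norm at most $11/10$ by \eqref{equiv}, so
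\[
g:=\tfrac12(f+a^2\ell)\in B_{X^*}.
\]

{\it The separation estimate.} We claim that
\begin{equation}\label{key}
2\re g(p-z)\geq\frac{a^3}{81}\|z-p\|^2-12a^4\qquad(z\in B_X).
\end{equation}
By continuity we may assume that $z\in K$. Write $z=\alpha'c'+(0,v')$ as in the definition of $K$, with $c'=(w',Ah')$ and $(w',h')\in Q$. Set
\[
\sigma:=1-\re\langle h',u\rangle,\qquad r:=\|(\alpha',v')-(\alpha,v)\|_E,
\]
where $E$ is the real Hilbert space $\R\oplus_2H$.

We first estimate $f(z)$. Let $m=\sup_C\re f\geq0$, and let $\xi\in H$ satisfy $f(0,k)=\langle k,\xi\rangle$ for all $k\in H$. Then $\|(m,\xi)\|_E=\sup_K\re f\leq1$. As $(\alpha',v')$ also lies in $B_E$,
\[
\re f(z)\leq\alpha'm+\re\langle v',\xi\rangle\leq1-\tfrac12\|(\alpha',v')-(m,\xi)\|_E^2.
\]
The same inequality for $x_0$ gives $\|(\alpha,v)-(m,\xi)\|_E^2\leq2a^4$. Hence
\[
r^2\leq2\|(\alpha',v')-(m,\xi)\|_E^2+4a^4,
\]
and we obtain
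\begin{equation}\label{fz}
\re f(z)\leq1+a^4-\frac{r^2}4.
\end{equation}

Next, $\ell(c')=a\langle h',u\rangle$ and $\ell(c_u)=a$. Therefore
\begin{equation}\label{lz}
\re\ell(p-z)=a\alpha'\sigma+a(\alpha-\alpha')+\re\langle v-v',\zeta\rangle\geq a\alpha'\sigma-2r.
\end{equation}
We combine \eqref{p}, \eqref{fz} and \eqref{lz}. Using $2a^2r\leq r^2/8+8a^4$ and $a^3\leq1/8$, we get
\begin{equation}\label{gz}
2\re g(p-z)\geq\frac{r^2}4-4a^4+a^3\alpha'\sigma-2a^2r\geq a^3(r^2+\alpha'\sigma)-12a^4.
\end{equation}
On the other hand, $z-p=\alpha'(c'-c_u)+(\alpha'-\alpha)c_u+(0,v'-v)$. By Lemma \ref{sep}, \eqref{upper} and $\alpha'\leq1$,
\[
\|z-p\|\leq8\sqrt{\alpha'\sigma}+r\leq9(r^2+\alpha'\sigma)^{1/2}.
\]
Together with \eqref{gz}, this proves \eqref{key}.

\smallskip
{\it Conclusion.} Let $z\in B_X$ with $\|z-x\|\geq\varepsilon$. Then $\|z-p\|\geq\varepsilon/2$ by \eqref{p}. Since $a\leq\varepsilon^3/15625$, inequality \eqref{key} gives
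\[
2\re g(p-z)\geq a^3\varepsilon^2\Big(\frac1{324}-\frac{12}{15625}\Big)\geq\frac{a^3\varepsilon^2}{500}.
\]
So condition $(a)$ of Definition \ref{LUSP} holds with $\omega:=a^3\varepsilon^2/1000$. Finally $\varepsilon\omega\geq15a^4$, so condition $(b)$ follows from \eqref{p}.
\end{proof}

\begin{corollary}\label{iso}
$(i)$ If a property of Banach spaces passes to one-complemented subspaces and holds in every universal $BPB$ domain space, then it holds in every Banach space.

$(ii)$ A Banach space $W$ which contains a complemented copy of $\ell_2(\dens W)$ is isomorphic to a universal $BPB$ domain space.
\end{corollary}

\begin{proof}
Part $(i)$ is immediate from Theorem \ref{main}. In $(ii)$, the space $W$ is isomorphic to $W\oplus\ell_2(\dens W)$, because an infinite dimensional Hilbert space is isomorphic to its square.
\end{proof}

\begin{example}
The space of compact operators on $\ell_2$, the trace class, $c_0\oplus\ell_2$ and $C[0,1]\oplus\ell_2$ are universal $BPB$ domain spaces for suitable equivalent norms. Taking $W=\K$, we get such a norm on $\ell_2$ which is not strictly convex.
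\end{example}

\section{Uniform separation in universal $BPB$ domain spaces}\label{S4}

We now show that the localization used in Section \ref{S3} is available, with a uniform gap, in every universal $BPB$ domain space. The proof adds the distance to a line to the norm of the range, a device which goes back to \cite{Bo}. The spaces satisfying $(iii)$ below are called universal $BPBp$-$ASE$ domain spaces in \cite{dR}.

\begin{theorem}\label{char}
For a Banach space $X$, the following assertions are equivalent.

$(i)$ $X$ is a universal $BPB$ domain space.

$(ii)$ For every $\varepsilon\in(0,1)$ there is $\eta>0$ with the following property. If $Y$ is a Banach space, $T\in S_{\mathcal{L}(X,Y)}$, $x\in S_X$ and $\|Tx\|>1-\eta$, then some $T'\in S_{\mathcal{L}(X,Y)}$ with $\|T'-T\|\leq\varepsilon$ is $(\varepsilon,\eta)$-localized at $x$.

$(iii)$ For every Banach space $Y$ the pair $(X,Y)$ has the $BPBp$, with the additional requirement that $S$ attains its norm strongly at $\bar x$.
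\end{theorem}

\begin{proof}
Lemma \ref{iter} gives $(ii)\Rightarrow(iii)$, and $(iii)\Rightarrow(i)$ is trivial. Assume $(i)$ and let $\eta_X$ be given by Theorem \ref{universal}. Set
\[
\theta=\frac\varepsilon{21},\qquad\tau=\frac12\min(\eta_X(\theta),\theta),\qquad\eta=\frac{\tau\theta}2.
\]
Let $Y$, $T$ and $x$ be as in $(ii)$. Put $\psi(z)=\dist(z,\K x)$, and make $Z=Y\times X$ a Banach space with the norm
\[
\|(y,z)\|_Z:=\max\big(\|y\|,\tfrac12\|z\|\big)+\tau\psi(z).
\]
The operator $U:X\to Z$, $Uz=(Tz,z)$, satisfies $1\leq\|U\|\leq1+\tau$ and
\[
\frac{\|Ux\|_Z}{\|U\|}>\frac{1-\tau}{1+\tau}\geq1-\eta_X(\theta).
\]
We apply the $BPBp$ to $U/\|U\|$ and multiply by $\|U\|$. This gives $V=(V_1,V_2)\in\mathcal{L}(X,Z)$ and $p\in S_X$ with $\|Vp\|_Z=\|V\|$, $\|p-x\|<\theta$ and $\|V-U\|\leq2\theta$. In particular
\[
\|V_1-T\|\leq2\theta,\qquad\|V_2-\mathrm{Id}_X\|\leq4\theta.
\]
Since $\theta<1/12$, we have $\|V_1p\|\geq1-4\theta\geq\frac12(1+4\theta)\geq\frac12\|V_2p\|$. Also $\psi(V_2p)\leq\|V_2p-x\|\leq5\theta$. So, for every $z\in B_X$,
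\[
\|V_1z\|+\tau(\psi(z)-4\theta)\leq\|Vz\|_Z\leq\|Vp\|_Z\leq\|V_1\|+5\tau\theta.
\]

Suppose that $z\in B_X$ and $\|V_1z\|>\|V_1\|-\tau\theta$. The last inequality gives $\psi(z)<10\theta$, so $\|z-\lambda x\|<10\theta$ for some $\lambda\in\K$. As $\|V_1\|\geq\tau$, we also have $\|z\|>1-\theta$. Hence $\big||\lambda|-1\big|<11\theta$ and $d(z,x)<21\theta=\varepsilon$. This shows that $V_1$ is $(\varepsilon,\tau\theta)$-localized at $x$. Since $\|V_1\|\leq2$, the operator $T'=V_1/\|V_1\|$ is $(\varepsilon,\eta)$-localized at $x$, and $\|T'-T\|\leq4\theta\leq\varepsilon$.
\end{proof}

\begin{corollary}\label{dense}
If $X$ is a universal $BPB$ domain space, then the strongly exposed points of $B_X$ are dense in $S_X$.
\end{corollary}

\begin{proof}
Let $x\in S_X$ and $\varepsilon\in(0,1)$. Apply $(iii)$ with $Y=\K$ to a norming functional of $x$. We get $f\in S_{X^*}$ which attains its norm strongly at some $\bar x$ with $\|\bar x-x\|<\varepsilon$, and we may assume that $f(\bar x)=1$. If $z_n\in B_X$ and $\re f(z_n)\to1$, then $\|z_n-\lambda_n\bar x\|\to0$ for some scalars $\lambda_n$ of modulus one. Applying $f$ gives $\lambda_n\to1$, so $z_n\to\bar x$.
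\end{proof}

\section{Finite dimensional spaces and one-complemented subspaces}\label{S5}

\subsection{Finite dimensional spaces with the $LUSP$}

By Corollary \ref{dense}, the unit ball of a real $N$-dimensional universal $BPB$ domain space, $N\geq2$, has no face of dimension $N-1$ (see also \cite{KL,ACKLM}). For $N=2$ this means that the space is uniformly convex. So the following result is optimal, both for the dimension of the space and for that of the face.

\begin{theorem}\label{finite}
For every $N\geq3$ there is a real $N$-dimensional space with the $LUSP$ whose unit ball has a face of dimension $N-2$. In particular, it is a universal $BPB$ domain space which is not strictly convex.
\end{theorem}

\begin{proof}
Write the points of $X=\R\times\R^{N-2}\times\R$ as $z=(s,t,y)$. For $n\geq1$ consider the Euclidean norm
\[
|z|_n:=\Big(\frac{s^2+\|t\|_2^2+n^2y^2}2\Big)^{1/2}
\]
and its inner product $\langle\cdot,\cdot\rangle_n$. Let $b_n=\kappa/(n!)^2$, where $\kappa$ is chosen so that $\sum_{n\geq1}b_n=1$. Then
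\begin{equation}\label{tail}
r_n:=\sum_{m>n}m\,b_m\leq\frac{2b_n}{n+1}.
\end{equation}
We equip $X$ with the norm
\[
\|z\|:=\sum_{n\geq1}b_n\max(|s|,|z|_n).
\]
We have $\|z\|\geq|s|$, with equality if and only if $y=0$ and $\|t\|_2\leq|s|$. So $\Phi:=\{(1,t,0):\|t\|_2\leq1\}$ is a face of $B_X$ of dimension $N-2$.

To prove the $LUSP$, it suffices to find $p,g,\omega$ as in Definition \ref{LUSP}, for every $\varepsilon\in(0,1)$, when $f(x)=1$. Indeed, suppose that no $\eta(\varepsilon)$ works for some $\varepsilon$. Then there are pairs $(x_k,f_k)\in S_X\times B_{X^*}$ with $f_k(x_k)\to1$ which admit no such triple. By compactness we may assume that they converge to a pair $(x,f)$, and $f(x)=1$. A triple for $(x,f)$ and $\varepsilon/2$ is then a triple for $(x_k,f_k)$ and $\varepsilon$ when $k$ is large, a contradiction.

So let $\varepsilon\in(0,1)$, $x\in S_X$ and $f\in B_{X^*}$ with $f(x)=1$. The set $L=\{z\in B_X:\|z-x\|\geq\varepsilon\}$ is compact and nonempty.

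\smallskip
{\it Case 1: $x\notin\Phi\cup-\Phi$.} There is $n$ such that $|z|_n>|s|$ at $z=x$, and hence near $x$. Suppose that $f(x')=1$ for some $x'\in B_X\setminus\{x\}$. The norm is constant on $[x,x']$, so each of its convex summands is affine on this segment. Thus the Euclidean norm $|\cdot|_n$ is affine on a nontrivial subsegment, which forces $x$ and $x'$ to be proportional. This is impossible, since $f(x)=f(x')=1$. Hence $\max_Lf<1$, and we take $p=x$, $g=f$ and $\omega=1-\max_Lf$.

\smallskip
{\it Case 2: $x\in\Phi\cup-\Phi$.} By symmetry we may assume that $x=(1,t_0,0)\in\Phi$. Let
\[
q_n:=\Big(1,\ t_0,\ \pm\frac1n\sqrt{1-\|t_0\|_2^2}\Big),
\]
with the sign chosen so that $f(q_n)\geq1$. Then $q_n\to x$ and $|q_n|_n=1$. Moreover $|q_n|_m\leq1$ for $m\leq n$ and $|q_n|_m\leq m$ for $m>n$, so $\|q_n\|\leq1+r_n$. Define
\[
p_n:=\frac{q_n}{1+r_n}\in B_X,\qquad g_n(z):=(1-b_n)s+b_n\langle z,q_n\rangle_n.
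\]
Since $g_n(q_n)=1$, we have
\begin{equation}\label{pn}
g_n(p_n)\geq1-r_n,\qquad f(p_n)\geq1-r_n.
\end{equation}
For $z\neq0$,
\begin{equation}\label{gn}
\begin{split}
\|z\|-g_n(z)\geq b_n\big(|z|_n-\langle z,q_n\rangle_n\big)&=\frac{b_n}2|z|_n\Big|\frac z{|z|_n}-q_n\Big|_n^2\\
&\geq\frac{b_n}2|z|_1\Big|\frac z{|z|_n}-q_n\Big|_1^2.
\end{split}
\end{equation}
In particular $g_n\in B_{X^*}$. Let $\delta_n=1-\max_Lg_n\geq0$, and let $z_n\in L$ be a point where this maximum is attained.

We claim that $\liminf_n\delta_n/b_n>0$. Otherwise $\delta_n/b_n\to0$ along a subsequence. Along it $\|z_n\|\to1$, so $|z_n|_1$ stays away from zero. Since $\|z_n\|-g_n(z_n)\leq\delta_n$, inequality \eqref{gn} gives $z_n/|z_n|_n\to x$. Taking norms, we get $|z_n|_n\to1$, and so $z_n\to x$. This contradicts $z_n\in L$.

By the claim and \eqref{tail}, we can choose $n$ such that $\omega:=\delta_n-r_n$ satisfies $\varepsilon\omega>r_n$. By \eqref{pn}, conditions $(a)$ and $(b)$ hold with $p=p_n$ and $g=g_n$. Thus $X$ has the $LUSP$, and Proposition \ref{BPB} completes the proof.
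\end{proof}

\subsection{One-complemented subspaces of the domain}

The $BPBp$ passes to absolute summands of type $1$ or $\infty$ of the domain \cite[Theorem 3.1]{CDJM}. Its pointwise version, in which $\bar x=x$, passes to all one-complemented subspaces of the domain \cite[Proposition 2.1]{DKKLM}. It was asked in \cite[Section 3]{CDJM} whether the latter statement holds for the $BPBp$.

\begin{corollary}\label{compl}
There are a real three-dimensional space $X$, a one-complemented subspace $X_1$ of $X$ and a Banach space $Y$ such that $(X,Y)$ has the $BPBp$ and $(X_1,Y)$ does not.
\end{corollary}

\begin{proof}
Let $X$ be the space of Theorem \ref{finite} with $N=3$, and let $X_1$ be the plane $y=0$. The projection $(s,t,y)\mapsto(s,t,0)$ has norm one. The unit sphere of $X_1$ contains the segment $\Phi$, so $X_1$ is not a universal $BPB$ domain space, by Corollary \ref{dense}. Take any $Y$ such that $(X_1,Y)$ fails the $BPBp$.
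\end{proof}

For complex scalars, an infinite dimensional example is given by Theorem \ref{main} with $W=\ell_1^2$.

\begin{remark}
Example \ref{uc}, Proposition \ref{BPB} and Corollary \ref{dense} give the following diagram.
\[
\begin{array}{ccccc}
\text{uniformly convex}&\Longrightarrow&LUSP&\Longrightarrow&\text{universal $BPB$ domain space}\\[1mm]
&&&&\Downarrow\\[1mm]
&&&&\text{strongly exposed points dense in }S_X
\end{array}
\]
The four properties coincide for real two-dimensional spaces. The first implication cannot be reversed in any finite real dimension $N\geq3$ (Theorem \ref{finite}), and in infinite dimensions it cannot be reversed even up to renorming (Theorem \ref{main}). The construction of Section \ref{S3} uses a complemented Hilbert subspace, and we do not know whether $c_0$ or $\ell_1$ is itself isomorphic to a universal $BPB$ domain space.
\end{remark}

\end{document}
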